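# Leximin from approximate utilitarian optimization: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartman, Aumann, Hassidim and Segal-Halevi showed that an α-approximate oracle for weighted utilitarian welfare yields an α-approximate leximin lottery in polynomial time. We give a short proof using the classical water-filling algorithm and one lemma about one linear program. The proof has no additive error. It needs neither the value of α nor a zero-utility state, and it also covers chores.

## 1. The theorem

There are $n$ agents and a finite set $S$ of states, possibly exponentially large. A state $s$ has a utility vector $u(s)\in\mathbb Q^n$, which can be evaluated given $s$. A *lottery* $x$ is a probability distribution on $S$, written as a list of its nonzero probabilities. Its utility vector is $u(x)=\sum_s x_s u(s)$.

For $v,w\in\mathbb R^n$, write $v\succeq w$ if $v$ is lexicographically at least $w$ after both are sorted in nondecreasing order. This is the *leximin order*. The coordinatewise inequality $v\ge w$ implies $v\succeq w$.

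An *oracle* $O$ maps each weight vector $c\in\mathbb Q^n_{\ge0}$ to a state. We store its answers, so a repeated query gets the same answer. The oracle is *α-approximate* if
$$c\cdot u(O(c))\ \ge\ \alpha\; c\cdot u(s)\qquad\text{for all } c\in\mathbb Q^n_{\ge0} \text{ and } s\in S.$$

Let the numerators and denominators of all utilities be at most $M=2^L$ in absolute value. "Polynomial time" means $\mathrm{poly}(n,L)$ bit operations and oracle calls. The dependence on the bit length is implicit in the statement in [1] and appears in its Appendix F. We return to it in Section 5.

**Theorem 1** ([1, Theorem 10.1]). *Let utilities be nonnegative and let $0<\alpha\le1$. Given an α-approximate oracle, one can compute in polynomial time a lottery $x$ such that $u(x)\succeq\alpha\,u(y)$ for every lottery $y$.*

We prove a more general statement, in which α does not appear.

**Theorem 2.** *Let utilities have arbitrary signs and let $O$ be any oracle. One can compute in polynomial time a lottery $x$, on at most $n+1$ states, such that $u(x)\succeq v$ for every $v\in\mathbb R^n$ satisfying*
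$$c\cdot v\ \le\ c\cdot u(O(c))\qquad\text{for every queried } c. \tag{1}$$

Theorem 1 follows by taking $v=\alpha u(y)$, since $c\cdot v\le\alpha\max_s c\cdot u(s)\le c\cdot u(O(c))$.

## 2. Previous work and what is new

**Previous results.** Kawase and Sumita [2] obtained the guarantee for the smallest utility alone, for allocations of indivisible goods.

García-Soriano and Bonchi [3] proved the case $\alpha=1$. They use water-filling, also called the saturation algorithm: raise all unfrozen agents together, freeze those with a positive dual weight, and repeat (see also [5, 6]). Their analysis maintains that the frozen values are those of the true optimum, which an approximate oracle cannot ensure. Hartman, Hassidim, Aumann and Segal-Halevi [4] observed that the usual saturation test can fail with an approximate solver.

The only proof of Theorem 1 for $\alpha<1$ that I know is the original one [1]. It avoids saturation and successively optimizes the sum of the $k$ smallest utilities. It passes through four mathematical programs and five intermediate kinds of solver or oracle. Its ingredients include:

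- a zero-utility state, used to define "shallow" solutions;
- a linearization of the sorted sums, with up to $n(n+1)$ auxiliary variables;
- a binary search, each step of which runs a modified ellipsoid method.

The main text of [1] treats the binary-search error as negligible. Its Appendix C.1 accounts for the error and obtains $u(x)\succeq\alpha u(y)-\varepsilon\mathbf 1$. In a lexicographic order this difference matters. The weaker inequality holds as soon as $\min_i u_i(x)>\alpha\max_y\min_i u_i(y)-\varepsilon$, whatever the other utilities are. We prove the theorem as stated, with $\varepsilon=0$.

**What is new.** Our proof uses none of the ingredients listed above. It rests on two observations.

1. Water-filling does not need the frozen agents to be truly saturated. It only needs weights under which the oracle's own answer does not beat the current targets (Section 3).
2. One run of the standard ellipsoid algorithm, in dimension $n+1$, finds such weights exactly (Section 4).

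The idea of running the ellipsoid method with an approximate oracle and keeping the generated columns goes back to Karmarkar and Karp [7], and is used in [1, 2]. Running it on an empty polyhedron to collect a small infeasible system follows Papadimitriou and Roughgarden [8] and Jiang and Leyton-Brown [9]. Rounding by continued fractions is a standard way to obtain exact answers [10].

The only results we use without proof are textbook linear programming and the ellipsoid theorem for *exact* separation oracles.

## 3. Water-filling

Write $\mathbf 1_A$ for the indicator vector of a set $A$ of agents, and put $D=(n+1)!\,M^{n(n+1)}$. The following lemma, proved in Section 4, performs one round.

**Lemma 3.** *Suppose we are given a nonempty set $A$ of agents, a vector $b\ge -M\mathbf 1$ with common denominator $q$, and a lottery $x$ on at most $n+1$ states with $u(x)\ge b$. In time $\mathrm{poly}(n,L,\log q)$ we can find*

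- *a vector $b'=b+t\mathbf 1_A$, with $t\ge0$ and common denominator at most $qD$,*
- *a lottery $x'$ on at most $n+1$ states with $u(x')\ge b'$, and*
- *a queried vector $c\ge0$ with $c\cdot\mathbf 1_A=1$ and $c\cdot u(O(c))\le c\cdot b'$.*

**Algorithm.** Start with all agents active, $A=\{1,\dots,n\}$, and with targets $b=-M\mathbf 1$. Let $x$ be the lottery concentrated on $O(\mathbf 1)$. While $A\neq\emptyset$:

1. Apply Lemma 3 and replace $(b,x)$ by $(b',x')$.
2. *Freeze* every $i\in A$ with $c_i>0$, that is, remove it from $A$.

Output $x$.

**Proof of Theorem 2.** Each round freezes an agent, because $c\cdot\mathbf 1_A=1$. So there are at most $n$ rounds, $q\le D^n$ throughout, and the running time is polynomial.

Targets never decrease, all active agents have the same target, and a frozen agent's target never changes. Let $b^*$ be the final target vector, and let $v$ satisfy (1). Since $u(x)\ge b^*$, it suffices to show that $b^*\succeq v$. We may assume $v\ne b^*$.

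Consider the first round that freezes an agent $i$ with $v_i\neq b^*_i$. Let $A$ be the active set at the start of that round, $c$ its weights, and $b$ the targets at its end. By the choice of the round, $v$, $b$ and $b^*$ agree outside $A$. By (1) and Lemma 3,
$$c\cdot v\ \le\ c\cdot u(O(c))\ \le\ c\cdot b .$$
As $c\ge0$, $c_i>0$ and $v_i\neq b^*_i=b_i$, this rules out $v\ge b$. Hence $v_j<b_j$ for some $j$, necessarily in $A$. Since $b$ is constant on $A$ and $b\le b^*$,
$$r:=\min_{k\in A}v_k\ <\ \min_{k\in A}b^*_k .$$
Thus $v$ and $b^*$ have the same entries below $r$, and $v$ has more entries equal to $r$. Where their sorted lists first differ, $v$ has $r$ and $b^*$ has something larger. So $b^*\succeq v$. ∎

## 4. One round

### Two standard tools

The ellipsoid theorem [10, Theorem 6.4.1] concerns a polyhedron $P\subseteq\mathbb R^d$ definable by linear inequalities of at most $\varphi$ bits each. A separation oracle, given a rational point, either confirms that it lies in $P$ or returns a violated inequality, valid for $P$, of at most $\varphi$ bits. Given $d$, $\varphi$ and such an oracle, a deterministic algorithm finds a point of $P$ or reports that $P$ is empty, in $\mathrm{poly}(d,\varphi)$ steps. We use this as follows.

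**Fact A.** *Suppose we answer every query of this algorithm with some inequality of at most $\varphi$ bits that the query point violates. Then the algorithm stops in $\mathrm{poly}(d,\varphi)$ steps, and the returned inequalities have no common solution.*

Indeed, the answers are correct for $P=\emptyset$, so the algorithm stops in time and reports "empty". They are also correct for the polyhedron that they define, so that polyhedron is empty.

**Fact B.** *Given a rational $\theta$ and an integer $Q\ge1$, let $\theta^-$ be the largest fraction strictly below $\theta$ with denominator at most $Q$. It can be computed in time polynomial in the bit lengths of $\theta$ and $Q$.*

This is the usual continued-fraction computation. Maintain $a/p<\theta\le a'/p'$ with $a'p-ap'=1$, starting from consecutive integers. While $p+p'\le Q$, replace the appropriate endpoint by $(a+a')/(p+p')$. Every fraction strictly between the endpoints has denominator at least $p+p'$, so at the end $\theta^-=a/p$. A run of moves of the same endpoint can be done at once by division. The denominators grow at least like the Fibonacci numbers from run to run, so there are $O(\log Q)$ runs.

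### Proof of Lemma 3

**The linear program.** For a set $T$ of states containing the support of $x$, consider
$$\text{maximize } t\quad\text{subject to}\quad u(x')\ge b+t\mathbf 1_A,\quad x'\text{ a lottery on }T. \tag{2}$$
Its optimal value $t$ lies in $[0,2M]$, because $u(x)\ge b\ge-M\mathbf 1$ and utilities are at most $M$. By LP duality, the following system in the variables $(w,\tau)\in\mathbb R^{n+1}$ therefore has a solution with $\tau=t$:
$$w\ge0,\qquad w\cdot\mathbf 1_A=1,\qquad 0\le\tau\le2M, \tag{3}$$
$$w\cdot(u(s)-b)\le\tau\qquad(s\in T). \tag{4}$$

We next bound the denominator of $t$, uniformly in $T$. With slack variables and the harmless constraint $t\ge0$, program (2) has $n+1$ independent equations in nonnegative variables, with right-hand side $(b,1)$. So a basic optimal solution uses at most $n+1$ states.

Multiply each state's column by the product of the denominators of its utilities. This does not affect $t$, and it makes the matrix integral with entries at most $M^n$ in absolute value. By Cramer's rule, $t$ is an integer multiple of $1/(q\Delta)$, where $\Delta\le D$ is the absolute determinant of the basis. Hence $t$ and the entries of $b+t\mathbf 1_A$ have a common denominator at most $Q:=qD$.

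**Choosing $T$.** Start with $T$ equal to the support of $x$. Run the ellipsoid algorithm in $\mathbb R^{n+1}$, answering a query point $(c,\theta)$ as follows.

1. If it violates an inequality of (3), return that inequality. The equation counts as two inequalities.
2. Otherwise add $s=O(c)$ to $T$. If the point violates (4) for this $s$, return that inequality.
3. Otherwise record $(c,\theta)$ as *accepted*, and return the inequality $\tau\le\theta^-$, with $\theta^-$ as in Fact B.

Each answer is violated by the query point. Each has $\mathrm{poly}(n,L,\log q)$ bits, however long the query is: we have $|b_i|\le M$, and in case 3 we have $|\theta^-|\le2M$ with denominator at most $Q$. By Fact A, the run ends in polynomial time and the returned inequalities have no common solution.

**The output.** The final set $T$ has polynomial size. Compute a basic optimal solution $(x',t)$ of (2) for this $T$, and put $b'=b+t\mathbf 1_A$.

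As shown above, some point $(w,t)$ satisfies (3) and (4), and hence all inequalities returned in cases 1 and 2. It must therefore violate one returned in case 3. So $t>\theta^-$ for some accepted pair $(c,\theta)$, which we find by scanning the record.

Since $t$ has denominator at most $Q$, the definition of $\theta^-$ gives $t\ge\theta$. Since $(c,\theta)$ was accepted, we have $c\ge0$, $c\cdot\mathbf 1_A=1$ and
$$c\cdot u(O(c))\ \le\ c\cdot b+\theta\ \le\ c\cdot b+t\ =\ c\cdot b'. \qquad ∎$$

This completes the proofs of Theorems 1 and 2.

## 5. Consequences

**The bit length need not be known.** The proof uses the bound $M=2^L$ only for states that the oracle returns. We can therefore try $L=1,2,4,\dots$, restarting whenever a returned utility is too long. The final guess is at most twice the length of the longest utility value seen. If the oracle's running time includes writing down the utilities of its answer, the total time is thus polynomial in $n$ and that running time alone, as worded in [1].

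**Randomized oracles** ([1, Theorem 10.3]). Suppose each call is α-approximate with probability at least $p>0$, independently, and otherwise returns an arbitrary state. Answer the algorithm's $j$-th query $c$ by making $1+\lceil p^{-1}\ln(2j^2)\rceil$ calls and keeping the state with the largest $c\cdot u(s)$.

This answer fails to be α-approximate with probability at most $(1-p)/(2j^2)$, and these bounds sum to at most $1-p$. Theorem 2 holds for arbitrary answers. So the algorithm always outputs a lottery, and with probability at least $p$ that lottery satisfies Theorem 1. The number of calls grows by a factor $O(p^{-1}\log(2nL))$.

**Chores.** The case of nonpositive utilities is left open in the conclusion of [1]. Suppose $u\le0$, and the oracle minimizes the weighted cost $-c\cdot u(s)$ within a factor $\beta\ge1$. Then $c\cdot u(O(c))\ge\beta\,c\cdot u(s)$ for all $s$, so $v=\beta u(y)$ satisfies (1). The same algorithm therefore returns a lottery $x$ with $u(x)\succeq\beta\,u(y)$ for every lottery $y$.
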